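# Shortest-Paths Preservers of Undirected Graphs: Logarithmic Stretch Allows Small Weights, Constant Stretch Does Not

Claude

*Autonomous unpublished manuscript*

## Abstract

An *α-stretch shortest-paths preserver* of a weighted graph $G$ is a reweighting in which every shortest path is an α-approximate shortest path of $G$. In directed graphs, no finite stretch avoids exponentially large integer weights. Bernstein, Bodwin, and Wein [ITCS'24] proved this for general directed graphs, and Wang and Wein recently proved it for DAGs. For undirected graphs, hardness was known only up to stretch $13/12$.

We show that undirected graphs behave differently. **Every undirected graph has an $O(\log n)$-stretch preserver whose weights are $O(\log^2 n)$-bit integers**, and one can be computed in polynomial time. Stretch $O(n^\varepsilon)$ is possible with polynomially bounded integers.

We also show that the stretch must grow polylogarithmically: stretch $\alpha$ can force aspect ratio $2^{\lfloor n/2^{O(\alpha^2)}\rfloor}/n$. In particular, every constant stretch requires aspect ratio $2^{\Omega(n)}$, which is tight. This answers an open question of Bernstein, Bodwin, and Wein.

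## 1 Introduction

How many bits does an edge weight need if its only purpose is to tell shortest paths where to go? Bernstein, Bodwin, and Wein [BBW24] formalized this question with the following definitions.

**Definition 1.1 (Aspect ratio).** The *aspect ratio* of a positively weighted graph is its largest edge weight divided by its smallest.

**Definition 1.2 (α-stretch shortest-paths preserver).** Let $G=(V,E,w)$ and $H=(V,E,w_H)$ have positive weights. Then $H$ is an *α-stretch preserver* of $G$ if, for all $x,y\in V$, every shortest $x$–$y$ path $Q$ of $H$ has $w(Q)\le\alpha\cdot\mathrm{dist}_G(x,y)$.

Unless stated otherwise, graphs are undirected and have $n\ge2$ vertices. We assume they are connected, since components can be treated separately. Paths are simple, $d$ denotes $\mathrm{dist}_G$, and $\log$ has base 2.

### 1.1 Motivation

Many shortest-path algorithms and data structures pay a factor polylogarithmic in the aspect ratio, or need bounded integer weights. A preserver with polylogarithmically many bits per weight removes this cost without changing the vertices or edges.

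Other weight reductions are known. Klein and Subramanian [KS97] reduce approximate shortest paths to a collection of contracted graphs of polynomial aspect ratio. Fischer, Polak, and Schmidt [FPS26] give a subcubic reduction from real to integer all-pairs shortest paths. Neither yields a single weighting of the original graph that serves all pairs.

### 1.2 Known Results

For every finite $\alpha$, some directed graphs require aspect ratio $2^{\Omega(n)}$ in any α-stretch preserver [BBW24]. DAGs have exact preservers of aspect ratio $O(n)$ [BBW24]. However, Wang and Wein [WW26] showed that *integer* weights of size $2^{\Omega(n)}$ are needed even for three-layered DAGs, again for every finite stretch.

For undirected graphs, the $2^{\Omega(n)}$ lower bound of [BBW24] applies only when $\alpha\le13/12$. On the positive side, giving weight 1 to the edges of a minimum spanning tree and weight $n$ to all others achieves stretch $n-1$. We know of no better earlier bound. Open Question 2 of [BBW24] asks:

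> *Can constant stretch and polynomial aspect ratio always be achieved together in undirected graphs?*

### 1.3 Our Results

Our main result is that modest stretch makes the weights of every undirected graph small.

**Theorem 1.3 (Small weights with logarithmic stretch).** *Every undirected graph has an $O(\log n)$-stretch preserver with integer weights at most $2^{O(\log^2n)}$. For rational input weights, it can be computed in deterministic polynomial time.*

*More generally, for every integer $2\le b\le n$ there exists an $O(b\log n)$-stretch preserver with integer weights at most $n^{O(\log_b n)}$.*

Our second result answers the question above in the negative, and rules out much more than constant stretch.

**Theorem 1.4 (Lower bound for every stretch).** *There is a constant $c$ such that, for all $\alpha\ge1$ and $n\ge2$, some $n$-vertex undirected graph has no α-stretch preserver of aspect ratio less than*
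$$\frac1n\cdot 2^{\lfloor n/2^{c\alpha^2}\rfloor}.$$

A short argument shows that this is tight for constant stretch.

**Theorem 1.5 (Upper bound for stretch $1+\varepsilon$).** *For $0<\varepsilon\le1$, every undirected graph has a $(1+\varepsilon)$-stretch preserver with integer weights at most $(2/\varepsilon)^{O(n)}$.*

Together, the theorems give the following picture.

| Stretch | Worst-case bits per integer weight |
|---|---|
| any constant $\alpha>1$ | $\Theta(n)$ |
| $o(\sqrt{\log n})$ | at least $n^{1-o(1)}$ |
| a large enough multiple of $\log n$ | $O(\log^2n)$ |
| $O(n^\varepsilon)$, for fixed $\varepsilon>0$ | $O(\varepsilon^{-1}\log n)$ |

So the stretch needed for polylogarithmically many bits lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$. We do not close this gap. We also leave open whether $O(\log n)$ bits suffice at polylogarithmic stretch. Constants are not optimized.

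### 1.4 Our Techniques

**Upper bound.** The basic difficulty is a graph that extends over a huge number of distance scales around a small core. Let $\rho(x)$ be the distance from $x$ to the core. Dividing each weight by $\rho$ makes all scales equally expensive and is harmless locally. Globally it fails: a path may now travel outward through many scales and come back more cheaply than it can cross the core.

We repair this by making selected shortest paths toward the core free, and making it expensive to switch between them except when heading inward. The result resembles a river network.

**Definition 1.6 (Drainage weighting).** Let $T$ be a tree in $G$, not necessarily spanning, and let $\rho(x)=d(x,V(T))$. A function $h:E\to[0,C]$ is a *$(C,\gamma,\eta)$-drainage weighting* for $T$ if the following hold for all $x\ne y$.

- **(D1)** Every $x$–$y$ path $Q$ with $h(Q)\le\mathrm{dist}_h(x,y)+\eta$ is a concatenation $Q_1Q_TQ_2$, where $Q_T$ is a possibly empty path in $T$, $w(Q_1)\le4\rho(x)$, and $w(Q_2)\le4\rho(y)$.
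- **(D2)** If $P,Q$ are $x$–$y$ paths with $w(P)\le\gamma\rho(x)$ and $w(Q)>Cw(P)$, then $h(Q)\ge h(P)+\eta\, w(P)/\rho(x)$.

Property (D1) handles pairs whose distance is not much smaller than $\rho$. Property (D2) says that $h$ does no harm to closer pairs.

**Theorem 1.7 (Existence of drainage weightings).** *There are an absolute constant $C\ge2$ and numbers $\gamma=\Theta(1/\log n)$ and $\eta=n^{-O(1)}$ in $(0,1)$, depending only on $n$, such that every tree in $G$ has a $(C,\gamma,\eta)$-drainage weighting. For rational input weights, polynomially many bits of it can be computed in polynomial time.*

Theorem 1.3 follows by adding up scaled drainage weightings for $O(\log n)$ Steiner trees with fewer and fewer terminals. Property (D2) prevents their stretches from multiplying.

**Lower bound.** As in [BBW24], we force a quantity to double in each of many rounds of equal size. With large stretch, we use high girth to force two-edge paths to remain shortest. One gadget then increases the largest distance in $H$, but the large distance may appear between any of a great many pairs. A second gadget funnels it back into a set of bounded size.

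Section 2 derives Theorem 1.3 from Theorem 1.7, and Section 3 proves Theorem 1.7. Section 4 proves Theorem 1.4, and Section 5 proves Theorem 1.5.

## 2 Reduction from Shortest-Paths Preservers to Drainage Weightings

We prove Theorem 1.3, assuming Theorem 1.7.

### 2.1 Construction

Given trees $T_0,\dots,T_t$ in $G$, write $\rho_k(x)=d(x,V(T_k))$ and $\rho_{t+1}=\infty$. Let $T_k[u,v]$ be the $u$–$v$ path in $T_k$.

**Lemma 2.1.** *There are trees $T_0,\dots,T_t$ in $G$, with $T_0$ spanning and $t\le\log_bn$, such that for all $k$ and all $u,v\in V(T_k)$,*
$$w(T_k[u,v])\le\beta\, d(u,v)\qquad\text{or}\qquad\rho_{k+1}(u)\le\beta\, d(u,v),$$
*where $\beta=4b$. For $b=2$, trees with $\beta=2^{17}$ can be found in polynomial time.*

*Proof.* Let $Z_0=V$. Given $Z_k\neq\emptyset$, let $T_k$ be a minimum-weight tree containing $Z_k$. Call a vertex of $T_k$ a *node* if it lies in $Z_k$ or has degree at least 3. All leaves lie in $Z_k$, so there are at most $2|Z_k|$ nodes.

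Root $T_k$, and let the depth of a node be the number of nodes above it. Let $Z_{k+1}$ be the smallest of the $2b$ classes of nodes by depth modulo $2b$, and stop if it is empty. Then $|Z_{k+1}|\le|Z_k|/b$, so $t\le\log_bn$. A tree path with $4b$ nodes has $2b$ nodes of consecutive depths, so it meets $Z_{k+1}$.

Cut $T_k[u,v]$ into pieces at its nodes. Each piece has weight at most $d(u,v)$. Otherwise we could delete it and add a shortest $u$–$v$ path, obtaining a lighter connected subgraph containing $Z_k$. If there are at most $4b$ pieces, the first alternative holds. If there are more, the first $4b$ pieces meet $Z_{k+1}$, and the second holds.

For the algorithmic version, let $T_k$ be the greedy Steiner tree [IW91]: join the vertices of $Z_k$ one at a time to the current tree by shortest paths. Define nodes and $Z_{k+1}$ as before. If $u=v$, or both were added by the same path, then $T_k[u,v]$ is a shortest path. Otherwise, move the later of the two to the attachment point of its path. It moves along $T_k[u,v]$ to a node and travels at most $d(u,v)$, so the distance between the two ends at most doubles.

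Repeat this up to 16 times. If the process stops, the first alternative holds with $\beta=2^{17}$. If not, one end has passed $8=4b$ nodes, and the second holds. ∎

Let $h_k$ be a drainage weighting for $T_k$ from Theorem 1.7. Put
$$\alpha_0=\frac{25\beta}{\gamma},\qquad N=\frac{\alpha_0}{\gamma},\qquad\Lambda=\frac{4nCN}{\eta},\qquad S(e)=\sum_{k=0}^t\Lambda^{k+1}h_k(e).$$
Let $w_H(e)$ be any integer in $(S(e),S(e)+2]$. Since $\Lambda=n^{O(1)}$, these positive integers are at most $n^{O(\log_bn)}$. For $b=2$ they can be computed in polynomial time.

### 2.2 Analysis

**Lemma 2.2.** *$H$ is a $C\alpha_0$-stretch preserver of $G$.*

*Proof.* Let $Q$ be a shortest $x$–$y$ path of $H$, and let $D=d(x,y)>0$. Let $k$ be the largest index with $\rho_k(x)\le ND$. It exists because $\rho_0=0$.

For any $x$–$y$ path $P$, rounding and the indices below $k$ contribute at most $n(2+2C\Lambda^k)\le3nC\Lambda^k$ to $w_H(P)$. So $w_H(Q)\le w_H(P)$ implies
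$$\sum_{j\ge k}\Lambda^{j-k}\bigl(h_j(Q)-h_j(P)\bigr)\le\frac{3nC}{\Lambda}<\frac\eta N.\tag{1}$$

*Case 1: $\rho_k(x)\ge D/\gamma$.* Let $P$ be a shortest $x$–$y$ path of $G$. Then $w(P)\le\gamma\rho_j(x)$ for all $j\ge k$. If $w(Q)>CD$, then (D2) makes every term of (1) nonnegative, and the term $j=k$ is at least $\eta D/\rho_k(x)\ge\eta/N$. This contradicts (1), so $w(Q)\le CD$.

*Case 2: $\rho_k(x)<D/\gamma$.* Then $\rho_k(y)\le2D/\gamma$. We first show that every $x$–$y$ path $Q'$ satisfies
$$h_k(Q')\le\mathrm{dist}_{h_k}(x,y)+\eta\quad\Longrightarrow\quad w(Q')\le\alpha_0D.\tag{2}$$
By (D1), the two outer parts of $Q'$ have total weight at most $12D/\gamma$. If its middle part is $T_k[u,v]$, then $d(u,v)\le13D/\gamma$ and
$$\rho_{k+1}(u)>ND-4D/\gamma\ge\beta\, d(u,v).$$
By Lemma 2.1 the middle part has weight at most $13\beta D/\gamma$. This proves (2).

Now let $P$ be an $h_k$-shortest $x$–$y$ path. By (2), $w(P)\le\alpha_0D$, which is less than $\gamma\rho_j(x)$ for all $j>k$. If $w(Q)\le Cw(P)$, we are done. Otherwise (D2) makes the terms $j>k$ of (1) nonnegative. Then $h_k(Q)\le h_k(P)+\eta$, and (2) applies to $Q$. ∎

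Since $C\alpha_0=O(b\log n)$, Theorem 1.3 follows.

## 3 Existence of Drainage Weightings

We prove Theorem 1.7. Let $R=V(T)$, and fix
$$K=2^{64},\qquad F=3\lceil\log n\rceil+1,\qquad L=3K^2F,\qquad\sigma=2\ln\Bigl(1+\frac1{12L}\Bigr)\le\frac1{6L}.$$
We will achieve $C=16K^3$, $\gamma=\sigma/(4K^3)$, and $\eta=K^{-F-1}$.

### 3.1 Construction

**Rays and relative lengths.** Fix a shortest-path forest rooted at $R$. The *ray* of a vertex is its path to $R$ in this forest. Following the distance-ratio metric of Gehring and Osgood [GO79], give each edge the *relative length*
$$\ell(uv)=\frac1\sigma\ln\Bigl(1+\frac{w(uv)}{\min\{\rho(u),\rho(v)\}}\Bigr),$$
which is infinite if the edge touches $R$. An edge is *short* if $\ell\le1$. Put $\bar\ell=\min\{\ell,1\}$. Let $\delta$ be the $\ell$-distance on $V\setminus R$ using short edges only.

For an edge $uv$ not touching $R$,
$$|\ln\rho(u)-\ln\rho(v)|\le\sigma\ell(uv)\le\frac{w(uv)}{\min\{\rho(u),\rho(v)\}},\tag{3}$$
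and the first inequality is an equality on rays. For a short edge we also have
$$w(uv)\le2\sigma\ell(uv)\min\{\rho(u),\rho(v)\}.\tag{4}$$

**Tokens.** We assign ranks in the manner of the Horton–Strahler ordering of streams [Str57]. Place a token of rank 0 on each vertex outside $R$. For $r=0,1,\dots$, repeat the following step on the tokens of rank $r$ for as long as possible.

> Among all pairs $a,a'\notin R$ that lie on the rays of two distinct unmatched tokens and have $\delta(a,a')\le1$, choose one with $\rho(a)$ maximum ($a=a'$ is allowed). Match the two tokens, end their rays at $a$ and $a'$ respectively, and place a token of rank $r+1$ at $a$.

The *track* of a token is its ray, shortened in this way if the token is matched. The number of tokens at least halves with each rank, so all ranks are at most $\log n$.

**Roads and anchors.** We now process the ranks in decreasing order. Each rank contributes *anchors*, which are vertices with *heights*. For $v\notin R$, define
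$$f_r(v)=\max\{\mathrm{height}(z)-\delta(z,v):z\text{ is an anchor of rank at least }r\},$$
where the empty maximum is $-\infty$.

For each token of rank $r$, follow its track to the first vertex $q$ with $q\in R$ or $f_{r+1}(q)\ge3r$. If $q$ is the starting vertex, the token contributes nothing. Otherwise:

- the part of the track strictly before $q$ is a *road* $B$ of rank $r$;
- $q$ is its *exit*, the track edge from $B$ to $q$ is its *ramp*, and $B^+$ is $B$ together with its ramp;
- each vertex of $B$ is an anchor of rank $r$ and height $3r$;
- if $q\notin R$, then $q$ is an anchor of rank $r$ and height $3r+\frac12$.

In either case $f_r\ge3r$ at the token's starting vertex. By downward induction, this shows that $q$ exists: a track ends in $R$ or within $\delta$-distance 1 of a token of the next rank.

Let $f=f_0$ outside $R$ and $f=\infty$ on $R$. Outside $R$ we have $0\le f\le F-\frac12$ and $|f(u)-f(v)|\le\delta(u,v)$. For an edge, put $f(uv)=\min\{f(u),f(v)\}$.

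**Weights.** Define
$$h(e)=\begin{cases}0&\text{if $e$ lies in $T$ or in a road},\\ \bar\ell(e)K^{-3r-1/2}&\text{if $e$ is the ramp of a road of rank $r$},\\ \ell(e)K^{-f(e)}&\text{if $e$ is any other short edge},\\ K&\text{otherwise}.\end{cases}$$
Edges of the third kind are *ordinary*, and edges of the fourth kind are *blocked*. Lemma 3.1 shows that roads are vertex-disjoint, so the cases do not overlap. We call $h(Q)$ the *cost* of $Q$.

For rational input weights, the numbers $e^{\sigma/2}$ and $e^{\sigma\delta(u,v)}$ are rational when finite. So every comparison in the construction can be made exactly in polynomial time, and $h$ can be evaluated to polynomially many bits.

### 3.2 Intuition Behind the Construction

Moving toward an anchor raises $f$, so costs fall geometrically. Hence a vertex $v$ can reach $T$ at cost $O(K^{-f(v)})$. A cheapest path can therefore afford only constant relative length off the roads at each of the $O(\log n)$ levels of $f$. Since $\sigma=\Theta(1/\log n)$, this changes $\rho$ by only a constant factor.

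The remaining danger is free outward travel along a road. The extra height $\frac12$ at the exit prevents it, by making the inner end of a road by far the cheapest place to leave.

### 3.3 Analysis

**Lemma 3.1.** *Distinct roads are at $\delta$-distance more than 1. If $v$ lies on a road of rank $r$ with exit $q$, then $3r\le f(v)\le3r+\frac12$. Moreover, $f(v)=3r$ unless $q\notin R$ and $\delta(v,q)\le\frac12$.*

*Proof.* Suppose $u,v\notin R$ lie on the tracks of two distinct tokens of rank $r$, and $\delta(u,v)\le1$. At least one of these tokens gets matched. Consider the first step that matches one of them, say that of $u$. Let $a,a'$ be the chosen pair, and let $z\in\{a,a'\}$ be the end of the track of that token.

The pair $u,v$ was available at this step, so
$$\rho(z)\le\rho(u)\le\rho(a)\le e^\sigma\rho(z).$$
By (3), the ray from $u$ to $z$ has relative length at most 1. So $\delta(u,a)\le2$ and $\delta(v,a)\le3$. Since $f_{r+1}(a)\ge3r+3$, both $u$ and $v$ have $f_{r+1}\ge3r$. Hence neither lies on a road of rank $r$.

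Thus a road of rank $r$ is at distance more than 1 from the other roads of rank $r$ and from their exits. Its vertices have $f_{r+1}<3r$, so it is at distance more than 3 from roads of higher rank. Anchors of lower rank have height below $3r$. So only its own exit can raise $f$ above $3r$ on the road. ∎

It follows that a ramp $e$ of rank $r$ has $3r\le f(e)\le3r+\frac12$. Therefore
$$h(e)\le\ell(e)K^{-f(e)}\quad\text{for every short edge},\tag{5}$$
$$h(e)\ge\bar\ell(e)K^{-f(e)-1/2}\ \text{ and }\ h(e)\ge\bar\ell(e)K^{-F}\quad\text{for every edge outside $T$ and the roads}.\tag{6}$$
A path from a road to another road or to $R$ has $\bar\ell$-length at least 1 outside $T$ and the roads. So it costs at least $K^{-F}>\eta$.

**Lemma 3.2.** *An anchor of rank $r$ has $h$-distance at most $5K^{-3r-1/4}$ to $R$. Every $v\notin R$ has $h$-distance at most $K^{1/2-f(v)}$ to $R$.*

*Proof.* On a path of short edges, the edges starting at relative distance in $[j,j+1)$ from the first vertex have total relative length at most 2. We use this twice.

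We prove the first claim by downward induction on $r$. From a road of rank $r$, reaching its exit $q$ costs at most $K^{-3r-1/2}$. If $q\notin R$, some anchor $z$ of higher rank has $\mathrm{height}(z)-\delta(z,q)\ge3r$. Follow a $\delta$-shortest path from $q$ to $z$. At distance $t$ from $q$, the anchors $z$ and $q$ give
$$f\ge3r+\max\{t,\tfrac12-t\}\ge3r+\tfrac14.$$
By (5), this path costs at most $2K^{-3r}(K^{-1/4}+\sum_{j\ge1}K^{-j})\le3K^{-3r-1/4}$. By induction, going from $z$ to $R$ costs at most $5K^{-3r-3}$. The total is at most $5K^{-3r-1/4}$.

For the second claim, let $z$ be an anchor attaining $f(v)$, and let $r$ be its rank. On a $\delta$-shortest path from $v$ to $z$, we have $f\ge f(v)+t$ at distance $t$ from $v$. So this path costs at most $4K^{-f(v)}$. Since $f(v)\le3r+\frac12$, going on from $z$ to $R$ costs at most $5K^{1/4-f(v)}$. The sum is at most $K^{1/2-f(v)}$. ∎

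Since $T$ is free, the $h$-distance between two vertices is at most the sum of their $h$-distances to $R$. Call a path *near-optimal* if its cost exceeds the $h$-distance between its ends by at most $\eta$. Subpaths of near-optimal paths are near-optimal.

**Lemma 3.3.** *A near-optimal path uses no blocked edge. Its ordinary edges and ramps have total $\bar\ell$-length at most $L$.*

*Proof.* By Lemma 3.2 the path costs at most $2K^{1/2}+\eta<K$, which excludes blocked edges.

Fix $j\in\{0,\dots,F-1\}$ and consider its ordinary edges and ramps with $j\le f(e)<j+1$. The smallest subpath containing them has $f\ge j$ at both ends, so it costs at most $3K^{1/2-j}$. By (6), each of these edges costs at least $\bar\ell(e)K^{-j-3/2}$. Their total $\bar\ell$-length is therefore at most $3K^2$. Now sum over $j$. ∎

The *rise* of an edge traversed from $u$ to $v$ is $\sigma^{-1}\max\{0,\ln(\rho(v)/\rho(u))\}$. By (3), it is at most $\ell(uv)$. We write $Q\setminus A$ for the set of edges of $Q$ that are not in $A$.

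**Lemma 3.4.** *Let $A$ be a subpath of a ray. Let $Q$ be a path from $u$ to $v$ that avoids $R$, except possibly at $v$. Then the edges of $Q$ in $A$ have total rise at most*
$$\sigma^{-1}\max\{0,\ln(\rho(v)/\rho(u))\}+\ell(Q\setminus A).$$

*Proof.* Fix $t>0$ that is not a value of $\rho$. At most one edge of $A$ crosses the level $\rho=t$, and $Q$ uses it at most once. If $Q$ uses it upward, then either $\rho(u)<t<\rho(v)$, or some edge of $Q\setminus A$ crosses this level downward. Integrate against $dt/(\sigma t)$ and apply (3). ∎

**Lemma 3.5.** *The weighting $h$ satisfies (D1).*

*Proof.* Let $Q$ be a near-optimal $x$–$y$ path.

*Rides.* Suppose $Q$ meets a road $B$. The subpath between its first and last vertices on $B$ costs at most $\eta$, so it meets neither $R$ nor another road. Extend this subpath by the ramp of $B$ if $Q$ uses that ramp immediately before or after it. Call the result the *ride* on $B$.

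Rides are edge-disjoint, and they contain all road edges and ramps of $Q$. In the ride on $B$, the edges outside $B^+$ are ordinary. By Lemmas 3.1 and 3.3, there are at most $L+1$ rides.

*Splitting $Q$.* If $Q$ meets $R$, let $Q_T$ be the subpath between its first and last vertices in $R$. It costs at most $\eta$. Every edge outside $T$ that touches $R$ costs more than $\eta$, so $Q_T$ lies in $T$.

If $Q$ avoids $R$, let $Q_T$ be empty. Choose a road $B^*$ of maximum rank among those met by $Q$, and split $Q$ at the end of the ride on $B^*$ that has smaller $\rho$. If $Q$ meets no road, split it anywhere.

This defines $Q_1$ and $Q_2$. By symmetry it suffices to prove $w(Q_1)\le4\rho(x)$. We may assume $x\notin R$, and we orient $Q$ away from $x$.

*Claim: a ride in $Q_1$ from $u$ to $v$ has $\rho(v)\le e^{\sigma/2}\rho(u)$.*

For the ride on $B^*$, this follows from the choice of the split. Consider the ride on another road $B$, with rank $r$ and exit $q$. Note that $\rho(q)\le\rho(u)$. If the ride ends with the ramp to $q$, or if $\delta(v,q)\le\frac12$, the claim follows. Otherwise $v$ is the last vertex of $Q$ on $B$, the next edge is not the ramp of $B$, and $f(v)=3r$. We show that this is impossible.

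After $v$, the path $Q$ reaches $R$, or it reaches $B^*$, whose rank is at least $r$. By Lemma 3.2, the subpath from $v$ to that point costs at most
$$10K^{-3r-1/4}+\eta\le11K^{-3r-1/4}.$$
Take its edges in order until their $\bar\ell$-length first reaches $\frac18$. Each such edge $e$ starts at a vertex $z$ with $\delta(v,z)<\frac18$. So $f(z)\le3r+\frac18$, the vertex $z$ lies on no road other than $B$, and $e$ is not a road edge. There are two possibilities.

- If $e$ is ordinary, then $h(e)\ge\bar\ell(e)K^{-3r-1/8}$.
- If $e$ is a ramp, it belongs to a road other than $B$, so $z$ is the exit of that road. Its rank $r'$ satisfies $3r'+\frac12\le f(z)$, so $r'<r$. The same lower bound on $h(e)$ follows.

The subpath therefore costs at least $\frac18K^{-3r-1/8}=32K^{-3r-1/4}$. This contradiction proves the claim.

*The weight of $Q_1$.* By Lemma 3.3, the ordinary edges of $Q_1$ have total rise at most $L$. Apply Lemma 3.4 to each ride, with $A=B^+$. By the claim, the road edges and ramps have total rise at most $(L+1)/2+L$. So the increases of $\ln\rho$ along $Q_1$ sum to at most $3L\sigma\le\frac12$.

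Hence $\rho\le2\rho(x)$ throughout $Q_1$. The increases of $\rho$ then sum to at most $\rho(x)$, and its decreases to at most $2\rho(x)$. The weight of a road edge or ramp equals the change in $\rho$ across it, so these edges weigh at most $3\rho(x)$ in total. By (4), the ordinary edges weigh at most $4\sigma L\rho(x)\le\rho(x)$. ∎

**Lemma 3.6.** *The weighting $h$ satisfies (D2).*

*Proof.* Let $P,Q$ be as in (D2), and put $\lambda=w(P)/(\sigma\rho(x))\le1/(4K^3)$. Since $\rho\ge\rho(x)/2$ on $P$, inequality (3) gives $\ell(P)\le2\lambda\le1$. By (5),
$$h(P)\le2\lambda K^{1-f(x)}.$$
At most one road comes within $\delta$-distance $\frac14$ of $x$. Call it $B$, and let $B$ be empty if there is none.

We first show that $\bar\ell(Q\setminus B)\ge K^3\lambda$. If not, all edges of $Q\setminus B$ are short, and $Q$ avoids $R$. Apply Lemma 3.4 to $Q$ in both directions, using $|\ln(\rho(x)/\rho(y))|\le2\sigma\lambda$. The edges of $Q$ in $B$ then have total relative length at most $2\lambda+2K^3\lambda$. So $\ell(Q)\le4K^3\lambda\le1$, and $\rho\le2\rho(x)$ on $Q$. Now (4) gives $w(Q)\le16K^3\lambda\sigma\rho(x)=Cw(P)$, contrary to assumption.

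Take the edges of $Q\setminus B$ in order from $x$ until their $\bar\ell$-length first reaches $K^3\lambda\le\frac14$. Each starts at a vertex $z\notin R$ within $\delta$-distance $\frac14$ of $B\cup\{x\}$. By Lemma 3.1 and the choice of $B$, the vertex $z$ lies on no road other than $B$. Also $f\le f(x)+\frac34$ on $B$, so $f(z)\le f(x)+1$. By (6),
$$h(Q)\ge K^3\lambda\cdot K^{-f(x)-3/2}.$$
Hence $h(Q)-h(P)\ge\lambda K^{-f(x)}(K^{3/2}-2K)\ge\lambda\eta\ge\eta\, w(P)/\rho(x)$. ∎

This proves Theorem 1.7, and with it Theorem 1.3.

## 4 Lower Bound for Every Stretch

We prove Theorem 1.4. Let $g=2\lceil\alpha\rceil+3$.

### 4.1 Construction

A *gadget* is an unweighted graph of girth at least $g$ with designated *terminals*. The terminals must be at pairwise distance at least $g$, and every component must contain one. To *attach* a gadget to the current graph, identify its terminals with existing vertices. Then give all its edges a common weight larger than $\alpha$ times the total weight of the existing edges.

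**Ears.** By Lubotzky, Phillips, and Sarnak [LPS88], there is a connected 14-regular graph on $m=2^{O(g)}$ vertices with girth at least $2g$ and second-largest adjacency eigenvalue at most $2\sqrt{13}$. (Take their graph $X^{13,q}$ for a prime $q\equiv1\pmod4$ with $13^g\le q=O(13^g)$.) An *ear* is a copy of this graph with two terminals at distance $g$. Its other vertices are *interior*.

By the standard spectral bound, a nonempty set $S$ of at most $m/2$ vertices has at least $(14-2\sqrt{13})|S|/2>|S|$ outgoing edges. So every 2-coloring of an ear that uses both colors has a vertex with two neighbors of the opposite color. Feghali, Lucke, Paulusma, and Ries [FLPR23] used these graphs for the same property in their work on matching cuts.

**Amplifiers.** To *amplify* a pair $(u,v)$ of distinct vertices:

1. Attach four ears $E_1,\dots,E_4$ to $(u,v)$.
2. Attach a *left ear* to every pair consisting of an interior vertex of $E_1$ and one of $E_2$.
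3. Attach a *right ear* to every pair consisting of an interior vertex of $E_3$ and one of $E_4$.

The *outputs* are all pairs consisting of an interior vertex of a left ear and one of a right ear. There are at most $m^6$ outputs and at most $m^6$ new vertices.

**Funnels.** Put $M=8m^{168}$ and $s=8(5M)^g=2^{O(g^2)}$. The funnel has layers $X_0,\dots,X_{2g}$, with $|X_0|=s$ and
$$|X_{i+1}|=M|X_i|\quad(i<g),\qquad|X_{i+1}|=|X_i|/4\quad(i\ge g).$$
Each vertex of $X_{i+1}$ is joined to two *parents* in $X_i$. A vertex of $X_i$ may have at most $4M$ children if $i<g$, and at most one otherwise.

Choose the parents greedily, one child at a time. At least $|X_i|/2\ge s/2$ vertices of $X_i$ can always accept another child. Degrees are at most $5M$, so a ball of radius $g$ has at most $2(5M)^g=s/4$ vertices. We can therefore choose two available parents at current distance more than $g$. This keeps the girth above $g$.

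The terminals are the $s(M/4)^g$ vertices of $X_{2g}$. Vertices in layers $g$ and above have at most one child, so a path between two terminals must descend below layer $g$. Its length therefore exceeds $g$. To attach a funnel to a smaller set of vertices, keep only the required number of terminals and their ancestors.

**Rounds.** Start with one edge, and let $X$ consist of its two ends. Given a set $X$ with $2\le|X|\le s$, a round proceeds as follows.

1. Fix $x_0\in X$ and list the pairs $(x_0,x)$ for $x\in X\setminus\{x_0\}$.
2. Repeat $28g$ times: amplify every listed pair, and replace the list by all the outputs.
3. Attach a funnel to the vertices of the listed pairs. There are at most $2sm^{168g}\le s(M/4)^g$ of them.
4. Replace $X$ by the retained vertices of the funnel's layer $X_0$.

A round adds $2^{O(g^2)}$ vertices. For a suitable constant $c$, we can therefore perform $\lfloor n/2^{c\alpha^2}\rfloor$ rounds and then add leaves to reach exactly $n$ vertices. Call the resulting graph $G$.

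### 4.2 Analysis

Let $H$ be an α-stretch preserver of $G$, with distance function $d_H$.

**Lemma 4.1.**

1. *A shortest path of $H$ between two vertices present at some stage of the construction uses only edges present at that stage.*
2. *If $x,z,y$ is a two-edge path in a gadget, then $d_H(x,y)=d_H(x,z)+d_H(z,y)$.*

*Proof.* A single edge of a later gadget weighs more than $\alpha$ times the distance between the two vertices. The added leaves lie on no path between them. This proves the first statement.

For the second, let $Q$ be a shortest $x$–$y$ path of $H$. It uses at most $2\alpha$ edges of the gadget and no later edges.

Suppose $Q$ meets the earlier graph. Its portions before the first and after the last such meeting are gadget paths, from $x$ to a terminal $t$ and from a terminal $t'$ to $y$. Together with $x,z,y$ they form a $t$–$t'$ walk of length at most $2\alpha+2<g$. Hence $t=t'$, and since $Q$ is simple, it consists of these two portions.

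So in every case $Q$ is a path in the gadget. By the girth bound it equals $x,z,y$. ∎

**Lemma 4.2.** *An ear attached to $(u,v)$ has an interior vertex at $H$-distance at least $d_H(u,v)/3$ from both $u$ and $v$.*

*Proof.* Let $\Delta=d_H(u,v)$. If the lemma fails, every vertex of the ear is at distance less than $\Delta/3$ from exactly one of $u,v$. Color it accordingly. Some vertex $z$ has two neighbors $x,y$ of the opposite color. Then $d_H(x,y)<2\Delta/3$, while $d_H(x,z)$ and $d_H(z,y)$ both exceed $\Delta/3$. This contradicts Lemma 4.1. ∎

**Lemma 4.3.** *Amplifying $(u,v)$ yields an output $(y,y')$ with $d_H(y,y')\ge\frac{10}9d_H(u,v)$.*

*Proof.* Let $\Delta=d_H(u,v)$, and choose $x_i$ in $E_i$ by Lemma 4.2. Just after the four ears are attached, $\{u,v\}$ separates their interiors. By Lemma 4.1, $d_H(x_i,x_j)\ge2\Delta/3$ for $i\ne j$.

Apply Lemma 4.2 to the left ear on $(x_1,x_2)$ and the right ear on $(x_3,x_4)$. We obtain interior vertices $y$ and $y'$, each at distance at least $2\Delta/9$ from the terminals of its ear. A shortest $y$–$y'$ path of $H$ uses only edges present when the amplifier is completed. So it passes through $\{x_1,x_2\}$ and later through $\{x_3,x_4\}$. Its length is at least
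$$\tfrac29\Delta+\tfrac23\Delta+\tfrac29\Delta=\tfrac{10}9\Delta.\qquad∎$$

Write $\mathrm{diam}(Y)$ for the largest $H$-distance between two vertices of $Y$.

**Lemma 4.4.** *Each round at least doubles $\mathrm{diam}(X)$.*

*Proof.* Some pair listed in step 1 has distance at least $\mathrm{diam}(X)/2$. Since $(10/9)^7>2$, Lemma 4.3 shows that some pair listed after step 2 has distance at least $2^{4g-1}\mathrm{diam}(X)$.

Consider the retained layers of the funnel. By Lemma 4.1, the distances from a vertex of $X_{i+1}$ to its two parents sum to at most $\mathrm{diam}(X_i)$. So it lies within $\mathrm{diam}(X_i)/2$ of $X_i$, and $\mathrm{diam}(X_{i+1})\le2\,\mathrm{diam}(X_i)$. Hence
$$\mathrm{diam}(X_0)\ge2^{-2g}\,\mathrm{diam}(X_{2g})\ge2^{2g-1}\mathrm{diam}(X)\ge2\,\mathrm{diam}(X).\qquad∎$$

Initially $\mathrm{diam}(X)\ge\min_e w_H(e)$, and at the end $\mathrm{diam}(X)\le n\max_e w_H(e)$. Theorem 1.4 follows.

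## 5 Exponential Upper Bound for Stretch $1+\varepsilon$

We prove Theorem 1.5. The argument uses the familiar separation of distance scales, as in [KS97]. Let $\theta=\varepsilon/4$.

### 5.1 Construction

Set aside every edge that is not a shortest path between its ends. At the end, give these edges a weight larger than the sum of all other new weights.

Let $t_1\le\dots\le t_{n-1}$ be the weights of a minimum spanning tree, and let $S_i=t_1+\dots+t_i$. Divide the tree edges into consecutive *blocks*, starting a new block at $i$ whenever $t_i>S_{i-1}/\theta$. For a non-tree edge $e$, let $j$ be the largest index on the tree path between its ends. Then $t_j\le w(e)\le S_j$, and we put $e$ in the block of $t_j$.

Process the blocks in order. Suppose the current block starts at $i$, and let $W$ be the total new weight of the earlier tree edges. For each edge of the block, set
$$w_H(e)=\lceil\mu\, w(e)\rceil,\qquad\text{where }\mu=\frac{W+1}{\theta t_i}.$$
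Since $\mu w(e)\ge1/\theta$, rounding loses a factor of at most $1+\theta$.

### 5.2 Analysis

Within a block starting at $i$, we have $S_j\le2(t_i+\dots+t_j)$, and $t_j\le S_{j-1}/\theta$ for $j>i$. So each tree edge multiplies one plus the running total of new tree weights by at most $1+4/\theta$. A non-tree edge gets at most four times the final total. All weights are therefore at most $(2/\varepsilon)^{O(n)}$.

We bound the stretch of a pair $x,y$ by induction on the first block after which $x$ and $y$ are connected. Let this block have parameters $i,W,\mu$. Let $P$ and $Q$ be shortest $x$–$y$ paths in $G$ and $H$ respectively.

In both weightings, every edge outweighs all tree edges of earlier blocks combined. So $P$ and $Q$ use no later block, and each meets every component of the earlier blocks in at most one subpath. Also $w(P)\ge t_i$.

Replace these subpaths of $P$ by tree paths. This shows that
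$$w_H(Q)\le(1+\theta)\mu\, w(P)+W\le(1+2\theta)\mu\, w(P).$$
So the edges of $Q$ in the current block have $G$-weight at most $(1+2\theta)w(P)$. By induction, its remaining subpaths have total $G$-weight at most $(1+\varepsilon)S_{i-1}\le2\theta\, w(P)$. Hence $w(Q)\le(1+\varepsilon)w(P)$, which proves Theorem 1.5.
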